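\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newcommand{\C}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\kk}{\mathbf k}
\newcommand{\W}{\boldsymbol{\mathcal W}}
\newcommand{\Sp}{\boldsymbol{\mathcal S}}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}

\title[Hexagonal subwebs and del Pezzo surfaces]{On the characterization of the webs by conics on del Pezzo surfaces by their hexagonal subwebs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The web by conics on a quartic del Pezzo surface consists of five pairs of foliations, and a 3-subweb is hexagonal exactly when it contains no pair. Pirio proved that this property characterizes the web, and that the web determines the surface. We classify the webs having this property for every number of pairs from three on, and more generally for partitions with at least three non-singleton classes. All of them come from possibly nodal del Pezzo quartics, apart from five explicit sporadic webs. We also show that a single non-hexagonal 3-subweb determines a smooth quartic, and we extend Pirio's theorem to the del Pezzo surfaces of degrees 2 and 1.
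\end{abstract}

\maketitle

All webs are planar and complex analytic. They are considered near a generic point, and two of them are equivalent when a local biholomorphism carries one onto the other.

\section{\bf Introduction}

A 3-web is \emph{hexagonal} when it has first integrals satisfying a three-term identity
\[
s_1+s_2+s_3=0 .
\]
By a theorem of Bol \cite{Bol,BB}, a web all of whose 3-subwebs are hexagonal is equivalent either to a web of pencils of lines or to \emph{Bol's web}, the 5-web by conics on the quintic del Pezzo surface. Two other del Pezzo webs are known to be characterized by their hexagonal 3-subwebs. One is the 27-web of a cubic surface, by a theorem of Burau (see \cite[\S2.2.4]{Pirio}). The other is the 10-web $\W_{{\rm dP}_4}$ of a smooth quartic, by a theorem of Pirio.

We say that a web is \emph{multipartite of type $(n_1,\dots,n_m)$} if its foliations are divided into classes of these sizes in such a way that
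\begin{itemize}
\item[$-$] a 3-subweb meeting three classes is hexagonal;
\item[$-$] a 3-subweb meeting exactly two classes is not hexagonal.
\end{itemize}
Bol's theorem treats the types $(1,\dots,1)$. Pirio's result reads as follows.

\smallskip
\noindent{\bf Theorem} (Pirio \cite[\S4.3]{Pirio}). {\it A web of type $(2,2,2,2,2)$ is equivalent to $\W_{{\rm dP}_4}$ for some smooth del Pezzo quartic. Every local equivalence between two such 10-webs comes from an isomorphism of the surfaces.}
\smallskip

The proof starts from Bol's theorem, applied to the hexagonal 5-subwebs, and ends with a computer calculation. The problem already makes sense for the type $(2,2,2)$. Such a web has only eight hexagonal 3-subwebs, the faces of an octahedron, and it has no hexagonal 4-subweb to which Bol's theorem could be applied. This case is the core of the present text.

\subsection{The results}
A \emph{weak del Pezzo quartic} is a smooth projective surface with $-K$ nef and $K^2=4$. Two conic fibrations on it are \emph{complementary} if their classes add up to $-K$.

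We need five particular webs, in which vertical bars separate the classes. Let $\Sigma_\delta\subset\C^3$ be the quadric $x_1x_2+x_2x_3+x_3x_1=\delta$, and set
\begin{align*}
\Sp_1&=\W\big(x_1,\,x_2/x_3\mid x_2,\,x_3/x_1\mid x_3,\,x_1/x_2\big)&&\text{on }\Sigma_1,\\
\Sp_2&=\W\big(x_1,\,x_2x_3\mid x_2,\,x_3x_1\mid x_3,\,x_1x_2\big)&&\text{on }\Sigma_1,\\
\Sp_3&=\W\big(x_1,\,x_2x_3\mid x_2,\,x_3x_1\mid x_3,\,x_1x_2\big)&&\text{on }\Sigma_0 .
\end{align*}
Write $\mathsf s(t)=2t/(1+t^2)$ and $\mathsf c(t)=(1-t^2)/(1+t^2)$. On the $(t,u)$-plane put
\[
U=\frac{1-tu}{1+tu},\qquad V=\frac{t+u}{1+tu},\qquad P=\mathsf s(t)V,\qquad Q=\mathsf s(u)V,
\]
\[
\Sp_4=\W\big(t,Q\mid u,P\mid U,V\big),\qquad \Sp_5=\W\big(t,Q\mid u,P\mid U,V,V/U\big).
\]

\begin{thm}\label{T:main}
Let $\W$ be a multipartite web with at least three classes which are not singletons. Exactly one of the following holds.
\begin{enumerate}
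\item[\rm 1.] $\W$ is equivalent to a web formed by conic fibrations on a weak del Pezzo quartic, each class being one fibration or a complementary pair. The anticanonical model is smooth or has one or two nodes, and it is smooth if there are at least four pairs.
\item[\rm 2.] $\W$ is equivalent to one of $\Sp_1,\dots,\Sp_5$.
\end{enumerate}
Conversely, any three complementary pairs on a weak del Pezzo quartic form a web of type $(2,2,2)$, and the webs $\Sp_i$ are multipartite and pairwise inequivalent.
\end{thm}

Pirio's characterization is the case of five pairs. The theorem also tells how many of the ten foliations can be removed.

\begin{cor}\label{C:seven}
A web with at least seven foliations which has the same hexagonal 3-subwebs as a subweb of $\W_{{\rm dP}_4}$ is equivalent to a web formed by conic fibrations on a weak del Pezzo quartic. This is false for six foliations.
\end{cor}

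In the second half of Pirio's theorem, ten foliations can be replaced by three.

\begin{thm}\label{T:three}
Let $X,X'$ be smooth del Pezzo quartics. A local biholomorphism which sends a non-hexagonal 3-subweb of $\W_X$ onto a 3-subweb of $\W_{X'}$ extends to an isomorphism $X\to X'$.
\end{thm}

This is optimal, since all 2-webs are equivalent, and so are all hexagonal 3-webs. Finally we treat all the degrees $9-r\le4$. Let $\mathcal K_r$ be the set of conic classes in the corresponding Picard lattice. It has $10$, $27$, $126$, $2160$ elements for $r=5,6,7,8$.

\begin{thm}\label{T:all}
Let $5\le r\le8$, and let $\W$ be a web indexed by $\mathcal K_r$. Assume that any three foliations whose indices have pairwise intersection numbers $1$ form a hexagonal web. Then $\W$ is equivalent either to a web of pencils of lines or to the web by conics on a smooth del Pezzo surface of degree $9-r$. Every local equivalence between two webs of the latter kind comes from an isomorphism of the surfaces.
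\end{thm}

Some remarks place these statements with respect to earlier work.
\begin{itemize}
\item The direct problem, that of finding the hexagonal webs on a given surface, is treated by Pottmann, Shi and Skopenkov for Darboux cyclides \cite[Theorem 17]{PSS}. Lubbes \cite{Lubbes} shows that minimal families of rational curves with pairwise intersection numbers $1$ form hexagonal webs. Lemma \ref{L:direct} is a complex version of these results. We are concerned with the converse, where no algebraicity is assumed.
\item The webs $\Sp_1$ and $\Sp_2$ are subwebs of the Spence--Kummer web of the trilogarithm. The latter is defined by the ratios $Y_i/Y_j$ and $Y_0Y_i/(Y_jY_k)$ on the plane $Y_0+\dots+Y_3=0$, and one takes $Y_0=-1$, $Y_i=x_jx_k$.
\item Theorem \ref{T:all} is much easier than Theorem \ref{T:main}. Its proof follows Pirio's idea of combining Bol's theorem with Cremona transformations.
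\end{itemize}

\subsection{Structure of the paper}
Section \ref{S:prelim} collects the standard material. In Section \ref{S:pyramid} we prove that four hexagonal 3-webs arranged around a common foliation produce a projective structure on its leaves. Section \ref{S:octa} compares these structures on an octahedron and finds the sporadic 6-webs. Theorem \ref{T:main} and its corollary are proved in Section \ref{S:proof}, and the other two theorems in Section \ref{S:other}. Section \ref{S:questions} contains two questions. No proof relies on a computer.

\section{\bf Hexagonal webs, projective structures and quartics in a nutshell}\label{S:prelim}

Foliations are denoted by letters or numbers, and $T_a$ is the local leaf space of $a$. A hexagonal 3-web $f=\{a,b,c\}$ has a relation $s_{f,a}+s_{f,b}+s_{f,c}=0$, unique up to a common factor and additive constants. We call $ds_{f,a}$ the \emph{form of $f$ on $T_a$}. The sign $\parallel$ means proportional with a constant factor.

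\subsection{Pencils of lines}\label{SS:pencils}
A linearizable web with at least four foliations has a unique linearization up to projective transformations \cite[Cor.~6.1.9]{PP}. Together with Bol's theorem and the $\mathfrak S_5$-symmetry of Bol's web, this gives the following fact.
\begin{enumerate}
\item[(B)] If four pencils of lines and a fifth foliation form a hexagonal web, then either the fifth is a pencil of lines, or the four vertices are in general position and the fifth is the pencil of conics through them.
\end{enumerate}
For three pencils with vertices $p_a,p_b,p_c$, the normal forms $\W(x,y,x/y)$ and $\W(x,y,x+y)$ give:
\begin{enumerate}
\item[(P)] The form of $\{a,b,c\}$ on $T_a\subset\PP^1$ is rational, with polar divisor $[p_ap_b]+[p_ap_c]$.
\end{enumerate}

\subsection{Projective structures on a disc}\label{SS:proj}
We write $[w]$ for the projective structure with coordinate $w$, and we set
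\[
E(\lambda,s)=e^{\lambda s}\quad(\lambda\ne0),\qquad E(0,s)=s .
\]
The structures preserved by $d/ds$ are the $[E(\lambda,s)]$, where $\lambda$ is defined up to sign. The Schwarzian difference of two of them is a constant multiple of $ds^2$. Hence two non-proportional vector fields preserve at most one projective structure.

Suppose that they preserve $[w]$. Then they generate $\mathfrak{sl}_2$ or a two-dimensional subalgebra, and the ratios of the elements of this algebra generate the field $\C(w)$. The two dual 1-forms are rational in $w$, have no zero on $\PP^1$, and have at most one common pole.

We also use Lie's classical theorem that a finite-dimensional Lie algebra of vector fields in one variable preserves a projective structure near a generic point.

\subsection{Vertical vector fields}
Fix a foliation $a$ with first integral $t$, and let $\kk$ be the field of meromorphic germs in $t$. The meromorphic vector fields tangent to $a$, called \emph{vertical}, form a Lie algebra over $\kk$. For another foliation $i$, let $D_i$ be the field tangent to $i$ with $D_it=1$. The vertical fields commuting with $D_i$ are identified with the vector fields on $T_i$. Such fields are independent over $\kk$ as soon as they are independent over $\C$.

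Let $\g(i,j)$ be the smallest $\kk$-Lie algebra of vertical fields which contains $D_j-D_i$ and is stable under $\ad D_i$. It is then stable under $\ad D_j$ too.

\begin{lem}\label{L:hex}
The web $f=\{a,i,j\}$ is hexagonal if and only if $\dim_\kk\g(i,j)=1$. In that case $D_j-D_i=\phi(t)\xi$, where $\xi$ commutes with $D_i$ and $D_j$ and is dual, up to sign, to the forms of $f$ on $T_i$ and $T_j$.
\end{lem}
\begin{proof}
Take coordinates in which $D_i=\partial_t$ and $D_j=\partial_t+v\partial_y$. Both conditions say that $v=\phi(t)\psi(y)$, that is, that the equation $dy/dt=v$ is separable. Take $\xi=\psi\partial_y$.
\end{proof}

\begin{lem}\label{L:line}
Let $g(t)$ be a non-constant curve in ${\rm PGL}_2(\C)\subset\PP^3$. The web $\W(t,y,g(t)\cdot y)$ is hexagonal if and only if $g$ lies on a line.
\end{lem}
\begin{proof}
By Lemma \ref{L:hex} the condition is that $g^{-1}g'$ has a constant direction. This means that $g$ stays in a coset of a one-parameter subgroup. The closures of these cosets are the lines meeting ${\rm PGL}_2(\C)$.
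\end{proof}

In particular, three functions define a hexagonal web if they satisfy a \emph{trilinear} relation, meaning an irreducible relation of degree one in each of them.

A \emph{projective structure along the leaves of $a$} is a leafwise coordinate $y$, taken up to ${\rm PGL}_2(\kk)$. A foliation $i$ \emph{preserves} it if $y$ can be chosen to be a first integral of $i$. It then induces a projective structure on $T_i$. If $i$ and $j$ preserve it, then $\g(i,j)\subset\mathfrak{sl}_2(\kk)$. So by \S\ref{SS:proj}, when $\{a,i,j\}$ is not hexagonal, \emph{at most one such structure is preserved by both $i$ and $j$}.

\subsection{Weak del Pezzo quartics}\label{SS:quartic}
We refer to \cite[Chap.~8]{Dolgachev}. The space $K^\perp\otimes\mathbf Q$ has an orthogonal basis $\epsilon_1,\dots,\epsilon_5$ with $\epsilon_i^2=-1$, such that the conic classes are the $-K/2\pm\epsilon_i$ and the roots are the $\pm\epsilon_i\pm\epsilon_j$. So two distinct conic fibrations have intersection number $2$ if they are complementary, and $1$ otherwise.

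A $(-2)$-curve has degree zero on both fibrations of a complementary pair, hence is orthogonal to the corresponding $\epsilon_i$. With three such pairs there are therefore at most two $(-2)$-curves, and they are disjoint. With four pairs there is none.

\begin{lem}\label{L:direct}
Three conic fibrations containing no complementary pair form a hexagonal web. If $\{x,y\}$ and $\{t,t'\}$ are two complementary pairs, then $\W(t,x,y)$ is not hexagonal.
\end{lem}
\begin{proof}
In the first case the relation between the three fibrations is trilinear. In the second we have $y=g(t)\cdot x$. If $g$ lay in a coset of a one-parameter subgroup, there would be points $x_0,y_0$ with $g(t)\cdot x_0=y_0$ for all $t$. This gives a section of $t$ contracted by $x$ and $y$, hence of anticanonical degree zero. Its degree with respect to $t'$ would be $-1$, which is absurd.
\end{proof}

\section{\bf Four hexagonal webs around a foliation}\label{S:pyramid}

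Indices are taken modulo $4$.

\begin{thm}\label{T:pyramid}
Let $\{a,1,2,3,4\}$ be a 5-web in which the four subwebs $\{a,i-1,i\}$ are hexagonal, while $\{a,1,3\}$ and $\{a,2,4\}$ are not. Then there is a unique projective structure along the leaves of $a$ preserved by $1,2,3,4$.
\end{thm}

Write $X_i=D_i-D_{i-1}=\phi_i(t)\xi_i$ as in Lemma \ref{L:hex}. Let $\mathfrak l_i$ be the complex Lie algebra of vector fields on $T_i$ generated by $\xi_i$ and $\xi_{i+1}$, and let $L_i=\kk\,\mathfrak l_i$. The next lemma only uses the hexagonality of $\{a,1,2\}$ and $\{a,2,3\}$.

\begin{lem}\label{L:codim}
One has $L_2=\g(1,3)+\kk X_2$. If $\g(1,3)$ is finite-dimensional, then $1,2,3$ preserve a common projective structure along the leaves of $a$.
\end{lem}
\begin{proof}
Put $\g=\g(1,3)$. The algebra $L_2$ contains $D_3-D_1=X_2+X_3$ and is stable under $\ad D_1=\ad D_2-\ad X_2$. Hence $\g\subset L_2$.

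The space $N=\g+\kk X_2=\g+\kk X_3$ is stable under $\ad D_1$ by the first expression, and under $\ad D_3$ by the second. The vertical fields normalizing $N$ thus form a $\kk$-Lie algebra which contains $D_3-D_1$ and is stable under $\ad D_1$. So $[\g,N]\subset N$. Therefore $N$ is a Lie algebra, and $N=L_2$.

If $\g$ is finite-dimensional, so is $\mathfrak l_2$. By Lie's theorem, $2$ has a first integral $y$ such that $\xi_2y$ and $\xi_3y$ are polynomials in $y$ of degree at most two. In the coordinates $(t,y)$ the foliations $1$ and $3$ are then Riccati equations, so they preserve $[y]$.
\end{proof}

\begin{lem}\label{L:complete}
Let $\xi=d/dA$ and $\eta=d/dB$ be vector fields on a disc. Suppose that $h=\eta/\xi$ extends meromorphically to $\C$ both as a function of $A$ and as a function of $B$. Then $\xi$ and $\eta$ generate a Lie algebra of dimension at most $3$.
\end{lem}
\begin{proof}
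We may assume that $h$ is not constant. Put $w=dh/dA=h^{-1}dh/dB$. Let $\Gamma$ be the Riemann surface of the complete analytic continuation of $w$ as a function of $h$, including poles and algebraic branch points \cite{Weyl}. The fields $\xi=w\partial_h$ and $\eta=hw\partial_h$ are meromorphic on $\Gamma$. By hypothesis, $(h,w)$ defines non-constant holomorphic maps $\pi_A,\pi_B:\C\to\Gamma$. By uniformization, $\Gamma$ is $\PP^1$, $\C$, $\C^*$ or a torus. Let $\overline\Gamma$ be its compactification.

Since $\pi_A^*(dh/w)=dA$, the map $\pi_A$ is unramified, $\xi$ is holomorphic on its image, and $\pi_A$ is an integral curve of $\xi$. Thus $\pi_A$ induces an embedding $\C/\Lambda\to\overline\Gamma$, where $\Lambda$ is its group of periods. This embedding extends to an isomorphism of the compactifications, so $\xi$ is holomorphic on $\overline\Gamma$. The same holds for $\eta$. The holomorphic vector fields on $\overline\Gamma$ form a space of dimension at most $3$.
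\end{proof}

\begin{proof}[Proof of Theorem \ref{T:pyramid}]
Put $\g=\g(1,3)$ and $\mathfrak h=\g(2,4)$. If $\g$ is finite-dimensional, Lemma \ref{L:codim} gives a structure preserved by $1,2,3$ and one preserved by $1,4,3$. They coincide because $\{a,1,3\}$ is not hexagonal. The same applies to $\mathfrak h$. We assume that both algebras are infinite-dimensional and derive a contradiction.

For a space $N$ of vertical fields, let $R(N)$ be the field generated over $\kk$ by the ratios of its nonzero elements. By Lemma \ref{L:codim}, the $e\in\g$ with $[X_2,e]\in\g$ form a subspace of codimension at most one. Choose independent $e_1,e_2$ in it. Then $[e_1,e_2]\ne0$, and the identity
\[
X_2\cdot[e_1,e_2]=e_1\cdot[X_2,e_2]-e_2\cdot[X_2,e_1]
\]
between coefficients shows that $X_2\in R(\g)Z$, where $Z=D_3-D_1$. Using $4$ in place of $2$ we get $X_1\in R(\g)Z$. So $R(\g)Z$ contains all the $X_i$.

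The field $R(\g)$ is stable under $Z$, because $Z(e/Z)=[Z,e]/Z$. Thus $R(\g)Z$ is a Lie algebra, and $R(L_i)\subset R(\g)$ for all $i$. Likewise $R(L_i)\subset R(\mathfrak h)$. Since $\g\subset L_2\cap L_4$ and $\mathfrak h\subset L_1\cap L_3$, we obtain
\begin{equation}\label{E:fields}
R(L_1)=R(L_2)=R(L_3)=R(L_4).
\end{equation}

Choose first integrals $s$, $A$, $A+s$ of $a$, $1$, $4$, vanishing at the base point, with $\xi_1A=1$. Write $\xi_2/\xi_1=h(A)$ and $\xi_4/\xi_1=g(A+s)$. The fields $R(L_1)$ and $R(L_4)$ are generated over $\kk$ by the derivatives of $h(A)$ and of $g(A+s)$ respectively. By \eqref{E:fields}, for every small fixed $s\ne0$, each of $h(A)$ and $g(A+s)$ is a rational function, with constant coefficients, of the other and its derivatives.

Suppose that $h$ and $g$ are meromorphic on the disc $|A|<\rho$. Then $g$ extends to $|A-s|<\rho$ and $h$ extends to $|A+s|<\rho$, for all small $s$. So both extend to a larger disc. It follows that $h$ is a meromorphic function of $A\in\C$.

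The same argument, with $2$ and $\xi_2$ in place of $4$ and $\xi_1$, shows that $h$ is meromorphic on $\C$ as a function of the time of $\xi_2$. By Lemma \ref{L:complete}, $\dim\mathfrak l_1\le3$. This contradicts $\mathfrak h\subset L_1$.
\end{proof}

\section{\bf Octahedral webs}\label{S:octa}

\subsection{Balanced and bent faces}
Let $\W(a,a'\mid b,b'\mid c,c')$ be of type $(2,2,2)$. We view its foliations as the vertices of an octahedron, and its hexagonal 3-subwebs as the faces. By Theorem \ref{T:pyramid}, each vertex $a$ carries a projective structure $\p^a$ along its leaves, preserved by its four neighbours. Lemmas \ref{L:hex} and \ref{L:codim} give $\dim\mathfrak l_i\ge2$ at every vertex, which says:
\begin{enumerate}
\item[(N)] If two faces share the edge $ab$, their forms on $T_a$ are not proportional.
\end{enumerate}

Let $f=\{a,b,c\}$ be a face. There is a number $\lambda_{f,a}$, defined up to sign, such that $\p^a$ induces $[E(\lambda_{f,a},s_{f,b})]$ on $T_b$ and $[E(\lambda_{f,a},s_{f,c})]$ on $T_c$. We call $f$ \emph{balanced} if $\lambda_{f,a}^2=\lambda_{f,b}^2=\lambda_{f,c}^2$, and \emph{bent} otherwise. The structures induced on $T_a$ by $\p^b$ and $\p^c$ agree if and only if $\lambda_{f,b}^2=\lambda_{f,c}^2$.

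For a balanced face, suitable projective coordinates on the three leaf spaces have product $1$ (if $\lambda\neq0$) or sum $0$ (if $\lambda=0$). So arbitrary projective coordinates satisfy a trilinear relation.

\subsection{The structure at a vertex}
Fix a vertex $a$ and number its neighbours $1,2,3,4$ cyclically. Put $f_i=\{a,i-1,i\}$ and
\[
s_i=s_{f_i,a},\qquad \omega_i=ds_i,\qquad \lambda_i=\lambda_{f_i,a},\qquad z_i=E(\lambda_i,s_i).
\]
Let $\q_i$ be the structure induced by $\p^i$ on $T_a$. It is the only one preserved by the duals of $\omega_i$ and $\omega_{i+1}$. Let $F_i$ be the field generated by a coordinate of $\q_i$. We write $z_i\doteq z$ if $\lambda_i\ne0$ and $z_i$ is a constant multiple of $z^{\pm1}$.

\begin{prop}\label{P:vertex}
Up to a rotation or reflection of the numbering, $a$ is of one of three kinds.
\begin{enumerate}
\item[\rm I.] $\q_1=\q_2=\q_3=\q_4$.
\item[\rm II.] For some function $x$ one has $z_1\doteq x$, $z_3\doteq x$, $\q_1=\q_2=[x^2]$ and $\q_3=\q_4=[x]$. The face $f_2$ is balanced.
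\item[\rm III.] For some function $t$ one has $z_1\doteq\mathsf c(t)$, $z_2\doteq\mathsf s(t)$, $z_3\doteq\frac{1-t}{1+t}$, $z_4\doteq t$, and
\[
\q_1=[z_1^2]=[z_2^2],\quad \q_2=[z_2]=[z_3^2],\quad \q_3=[z_3]=[z_4],\quad \q_4=[z_4^2]=[z_1].
\]
\end{enumerate}
\end{prop}

\begin{proof}
Choose first integrals $y_i$ of the neighbours which are coordinates of $\p^a$ and agree on one generic leaf of $a$. On this leaf the $\xi_i$ become elements of $\mathfrak{sl}_2$, and consecutive ones are independent. Let $G_i=\exp(\C\xi_i)\subset{\rm PGL}_2(\C)$, so that $G_i\cap G_{i+1}=1$. After adjusting signs and additive constants, $y_i=g_i\cdot y_{i-1}$ with $g_i=\exp(s_i\xi_i)$. Hence
\begin{equation}\label{E:loop}
g_4g_3g_2g_1=1 .
\end{equation}
The function $z_i$ is the multiplier or the translation parameter of $g_i$, so it is an algebraic coordinate on $G_i$.

The derivative of \eqref{E:loop} is a linear relation between the $\xi_i$ with nonzero coefficients. So either any three of the $\xi_i$ are independent, or the four span a plane.

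\smallskip
\noindent{\bf Step 1. Any three of the $\xi_i$ are independent.}
Then \eqref{E:loop} defines a smooth algebraic curve near the identity of $\prod G_i$. Let $C$ be the smooth projective model of its component through the identity. It contains $T_a$ as an open subset. Since $G_3\cap G_4=1$, the pair $(g_1,g_2)$ determines $(g_3,g_4)$. So $\C(C)=\C(z_1,z_2)$.

With $\langle\,,\rangle$ the Killing form, \eqref{E:loop} implies
\begin{equation}\label{E:bar}
\big\langle\Ad(g_1)\xi_4,\ \Ad(g_2^{-1})\xi_3\big\rangle=\langle\xi_4,\xi_3\rangle .
\end{equation}
This is the classical biquadratic equation of a spherical four-bar linkage. For fixed $g_2$ it has degree at most two in $z_1$. It is nontrivial for $g_2=1$, because $\langle[\xi_1,\xi_4],\xi_3\rangle\neq0$. Thus $z_2$ has degree at most two on $C$, and by symmetry so has every $z_i$.

Write $\q_1=[w_1]=[w_2]$ with $w_j=E(\mu_j,s_j)$. The forms $\omega_j$ are rational on $C$, so $F_1\subset\C(C)$ by \S\ref{SS:proj}. In particular $z_j$ is algebraic over $\C(w_j)$. After a choice of signs we get $z_j=w_j^{m_j/n_j}$ with coprime positive integers $m_j,n_j$, where $m_j=n_j=1$ if $\lambda_j=0$. Hence
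\[
\C(C)=F_1\big(w_1^{1/n_1},w_2^{1/n_2}\big).
\]
As $\omega_1,\omega_2$ have at most one common pole on the line of $F_1$, this extension has degree $n_1n_2$. Consequently
\begin{equation}\label{E:deg}
\deg z_1=m_1n_2\le2,\qquad \deg z_2=m_2n_1\le2 .
\end{equation}
The same holds for each pair of consecutive indices.

Call $j$ \emph{special} if $\omega_j$ has a zero on $C$. We claim that $n_1=2$ exactly when $2$ is special. If $n_1=1$, then $w_2^{1/n_2}$ is a coordinate on $C$ and $\omega_2$ has no zero. If $n_1=2$, then $C$ is ramified over a pole of $\omega_1$ which is not a pole of $\omega_2$, and $\omega_2$ vanishes there.

Suppose that $2$ is special. Then $(z_1,z_2)\mapsto(-z_1,z_2)$ is an involution of $C$. Write $\Ad(g_1)\xi_4=z_1e_++\kappa\xi_1+z_1^{-1}e_-$ with $e_\pm\perp\xi_1$. Averaging \eqref{E:bar} over the involution gives
\[
\kappa\,\big\langle\xi_1,\Ad(g_2^{-1})\xi_3\big\rangle=\langle\xi_4,\xi_3\rangle .
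\]
The bracket on the left is not constant, since $\langle\xi_1,[\xi_2,\xi_3]\rangle\ne0$. So $\kappa=0$, and $\xi_4$ is orthogonal to $\xi_1$ and $\xi_3$. If $4$ were special too, $\xi_2$ would be proportional to $\xi_4$. Hence two opposite indices are never both special. Three cases remain, in which we use \eqref{E:deg}.
\begin{itemize}
\item No index is special. Then $F_i=\C(C)$ for all $i$, and $a$ is of kind I.
\item Only $2$ is special. Then $z_1$ and $z_3$ are coordinates on $C$, $F_1=F_2=\C(z_2)=\C(z_1^2)=\C(z_3^2)$, and $F_3=F_4=\C(C)$. The coordinates $z_1,z_3$ are odd for the same involution, so $z_3\doteq z_1$. The equality $\q_1=\q_2=[z_2]$ says that $f_2$ is balanced. This is kind II.
\item The special indices are $1$ and $2$. Then the $\q_i$ are as in III, and $z_3,z_4$ are coordinates on $C$. The involutions $z_4\mapsto-z_4$ and $z_3\mapsto-z_3$ are the deck transformations of $z_1$ and $z_2$. They generate the group $(z_1,z_2)\mapsto(\pm z_1,\pm z_2)$. For a suitable multiple $t$ of $z_4$ they are thus $t\mapsto-t$ and $t\mapsto1/t$. The degrees and parities of $z_1,z_2,z_3$ now give the formulas in III.
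\end{itemize}

\smallskip
\noindent{\bf Step 2. The $\xi_i$ span a plane.}
The $\kk$-span of the $X_j$ equals $\kk X_i+\kk X_{i+1}$ for each $i$. It is therefore stable under every $\ad D_i$, hence is a Lie algebra. So we may assume that the $G_i$ lie in the affine group, with $g_i$ having linear part $e^{\lambda_is_i}$. Then
\begin{equation}\label{E:lin}
\lambda_1\omega_1+\lambda_2\omega_2+\lambda_3\omega_3+\lambda_4\omega_4=0 .
\end{equation}
No two consecutive $\lambda_i$ vanish, since $G_i\ne G_{i+1}$.

\smallskip
\emph{(a) At least three of the $\lambda_i$ are nonzero.} Let $F$ be the compositum of the $F_i$. We claim that $\lambda_3\lambda_4\ne0$ implies $F=F_1$.

The field $F_1F_2$ is stable under $d/ds_2$, and by \eqref{E:lin} it contains all the $\omega_i/\omega_2$. So $F=F_1F_2$, and every element of $F$ is a meromorphic function of $s_2\in\C$. Likewise $F=F_4F_1$ consists of meromorphic functions of $s_1\in\C$. On the projective line of $F_1$, the elements of $F$ therefore continue meromorphically along every path avoiding the common pole of $\omega_1$ and $\omega_2$, if there is one. In particular they are single-valued.

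If there is no common pole, they are rational. Otherwise, by (N), one of the two forms has simple poles, say $\omega_1\parallel dw/w$ with $F_1=\C(w)$. Then $F_4$ is generated by $\log w$ or by a power $w^\gamma$. Single-valuedness leaves only $\gamma\in\mathbf Z$, and the claim follows.

If all the $\lambda_i$ are nonzero, $a$ is thus of kind I. If only $\lambda_2$ vanishes, the claim gives $\q_1=\q_2$. By \eqref{E:lin}, the pairs $\omega_3,\omega_4$ and $\omega_4,\omega_1$ span the same plane, so $F_3=F_4$ and $\q_3=\q_4$. The difference $\q_1-\q_4=\q_2-\q_3$ is a constant multiple of both $\omega_1^2$ and $\omega_3^2$. But $\omega_1\nparallel\omega_3$, by \eqref{E:lin} and (N). So $a$ is again of kind I.

\smallskip
\emph{(b) $\lambda_2=\lambda_4=0$.} Then $\omega_1\parallel\omega_3$. With $s=s_1$ we can write $\q_1=\q_2=[E(\alpha,s)]$ and $\q_3=\q_4=[E(\beta,s)]$. After adding constants to the $y_i$ we have
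\[
y_1=z_1y_4,\qquad y_2=z_1y_3,\qquad \sigma_2=z_1\sigma_4,
\]
where $\sigma_2=y_2-y_1$ and $\sigma_4=y_3-y_4$ are functions on $T_a$ with $d\sigma_j\parallel\omega_j$.

The derivatives $\sigma_j'=d\sigma_j/ds$ are meromorphic on $\C$. Since $\sigma_2'=z_1(\lambda_1\sigma_4+\sigma_4')$, so are $\sigma_4$ and $\sigma_2$. Thus $\omega_2$ has no simple pole in the image of $E(\alpha,\cdot)$. As $\omega_2\nparallel\omega_1$, it has a double pole, and $\sigma_2$ is a M\"obius function of $E(\alpha,s)$. Likewise $\sigma_4$ is a M\"obius function of $E(\beta,s)$. In particular $f_2$ and $f_4$ are balanced.

The functions $\sigma_2,\sigma_4$ have the same poles in the $s$-plane. If there are poles, comparing periods gives $\alpha=\pm\beta$, which is kind I. Otherwise, for suitable signs of $\alpha$ and $\beta$, the identity $\sigma_2=z_1\sigma_4$ reads
\[
A+B\,E(\alpha,s)=e^{\lambda_1s}\big(A'+B'E(\beta,s)\big),\qquad BB'\lambda_1\ne0 .
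\]
This forces $\alpha\beta\neq0$, and either $\alpha=-\beta$, or $A=A'=0$ and $\lambda_1=\alpha-\beta$. If $\alpha=-\beta$ we get kind I. If $\alpha=2\beta$ or $\beta=2\alpha$ we get kind II. In the remaining case the numbers $\alpha^2,\beta^2,(\alpha-\beta)^2$ are distinct, and we call $a$ \emph{of kind IV}.

\smallskip
\noindent{\bf Step 3. Kind IV does not occur.}
Let $a$ be of kind IV. Each of $f_1,f_3$ has three distinct values of $\lambda^2$. For the kinds I--III, a face across which $\q_i$ changes has two equal values. So the four neighbours of $a$ are of kind IV as well, with $f_1$ or $f_3$ as one of their two bent faces.

The two bent faces at a vertex of kind IV are opposite and have proportional forms. Hence the forms of $\{a',1,2\}$ and $\{a',3,4\}$ on the $T_i$ are multiples of $dy_i/y_i$. Put $\theta=\lambda_1/\alpha\neq0$, so that $d\log z_1=\theta\,d\log(y_2-y_1)$. The foliation $a'$ is defined both by a form $m\,dy_1/y_1+n\,dy_2/y_2$ and by a form
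\[
m'\frac{dy_4}{y_4}+n'\frac{dy_3}{y_3}=m'\frac{dy_1}{y_1}+n'\frac{dy_2}{y_2}-(m'+n')\,\theta\,\frac{d(y_2-y_1)}{y_2-y_1}.
\]
Their wedge product vanishes, and its polar part along $y_1=y_2$ gives $(m+n)(m'+n')=0$. So $y_2/y_1=y_3/y_4$ is a first integral of $a'$. The identity $(y_2/y_1-1)\,y_1=\sigma_2$ then shows that $\{a,a',1\}$ is hexagonal, a contradiction.
\end{proof}

\subsection{Octahedra with a bent face}\label{SS:bent}
Across a bent face, the induced structure changes at one of the vertices at least. By Proposition \ref{P:vertex}, the three numbers $\lambda$ of the face are then proportional to $(1,1,2)$, up to signs and order. We call \emph{big} the vertex corresponding to $2$.

Suppose that $a'$ is big in $\{a',b,c\}$. Proposition \ref{P:vertex}, applied at $b$ and at $c$, shows that $c'$ is big in $\{a,b,c'\}$ and that $b'$ is big in $\{a,b',c\}$. So these three conditions are equivalent. When they hold we call $\{a,b,c\}$ a \emph{central} face.

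A vertex of kind I lies on no central face. For kind II the only central face is $f_4$, and for kind III the central faces are $f_3$ and $f_4$. If $\{a,b,c\}$ is central, the proposition shows that $a$ is not big in $\{a,b',c'\}$, so $\{a',b',c'\}$ is not central. Hence any two central faces share an edge, and there are at most two of them.

\begin{prop}\label{P:sporadic}
An octahedral web with one central face is equivalent to $\Sp_1$, $\Sp_2$ or $\Sp_3$. An octahedral web with two central faces is equivalent to $\Sp_4$.
\end{prop}

\begin{proof}
\emph{One central face $\{a,b,c\}$.} Its three adjacent faces are bent and the other five faces are balanced. The vertices $a,b,c$ are of kind II, with functions $x_1,x_2,x_3$, and $a',b',c'$ are of kind I. The relations of the bent faces show that
\[
w_1=x_2x_3^{\pm1},\qquad w_2=x_3x_1^{\pm1},\qquad w_3=x_1x_2^{\pm1}
\]
are projective coordinates on $T_{a'},T_{b'},T_{c'}$. The central face gives a trilinear relation $\Phi(x_1,x_2,x_3)=0$. The face $\{a,b',c'\}$ gives one between $x_1^2,w_2,w_3$.

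Consider the automorphism of $\C(x_1,x_2,x_3)=\C(x_1,w_3)$ which changes the sign of $x_1$ and fixes $w_3$. It fixes $w_2$, so it changes the signs of all the $x_i$. Thus $\Phi$ is even or odd.

Inverting one variable changes two of the three signs $\pm$ and the parity of $\Phi$. So we may assume that the three signs are equal. Inverting all the variables if necessary, we may also assume that
\[
\Phi=\kappa_0+\kappa_1x_2x_3+\kappa_2x_3x_1+\kappa_3x_1x_2 .
\]
Suppose that $\kappa_3=0$, so that $\kappa_0\kappa_1\kappa_2\ne0$. With the signs $+$ we get $a'=b'$. With the signs $-$ we get $x_1^2w_2(\kappa_1/w_3+\kappa_2)=-\kappa_0$, so the form of $\{a,b',c'\}$ on $T_a$ is $dx_1/x_1$, against (N). Hence $\kappa_1\kappa_2\kappa_3\neq0$.

After rescaling, $\Phi=0$ is $\Sigma_1$ or $\Sigma_0$. On $\Sigma_0$ the signs $-$ would give $a'=b'$. This leaves $\Sp_1,\Sp_2,\Sp_3$.

\smallskip
\emph{Two central faces $\{a,b,c\}$ and $\{a,b,c'\}$.} The vertices $a,b$ are of kind III, with functions $t,u$. The substitution $t\mapsto\frac{1-t}{1+t}$ exchanges $\mathsf s(t)$ and $\mathsf c(t)$, so we may assume that $\{a,b,c\}$ is the face $f_4$ at both vertices. Then $c$ and $c'$ have first integrals $tu^{\pm1}$ and $\frac{1-t}{1+t}\big(\frac{1-u}{1+u}\big)^{\pm1}$. Replacing $u$ by $\pm u^{\pm1}$, we make both exponents $+1$. So $\p^a$ induces $[tu]$ on $T_c$ and $[V]$ on $T_{c'}$.

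The vertex $b'$ is big in $\{a,b',c\}$ and in $\{a,b',c'\}$. The relations of these faces give two coordinates of the structure induced by $\p^a$ on $T_{b'}$, namely
\[
\mathsf c(t)\,M(tu)\qquad\text{and}\qquad\mathsf s(t)\,N(V),
\]
where $M,N$ are M\"obius maps. In the variables $t$ and $\pi=tu$, the first is even and of degree two in $t$. So the second is too. Now $\mathsf s(t)$ and $V=(t^2+\pi)/(t+t\pi)$ are odd in $t$. Thus $N$ is odd, and $N(V)\parallel V^{\pm1}$. Since $\mathsf s(t)/V$ has degree four in $t$, the foliation $b'$ is defined by $\mathsf s(t)V=P$. By symmetry $a'$ is defined by $Q$.
\end{proof}

\subsection{The sporadic webs}\label{SS:check}
We check that the $\Sp_i$ are multipartite. Non-hexagonality will follow from Lemma \ref{L:line}: we exhibit a M\"obius map whose four coefficients span a space of dimension at least three.

\smallskip
\emph{The webs $\Sp_1,\Sp_2,\Sp_3$.} They are invariant under permutations of the $x_i$. The faces $\{a,b,c\}$, $\{a',b,c\}$ and $\{a',b',c'\}$ carry evident trilinear relations. For $\{a,b',c'\}$ one has
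\[
\Big(1+\frac{x_2}{x_1}\Big)\Big(1+\frac{x_3}{x_1}\Big)=1+\frac1{x_1^2}=\Big(1-\frac1{x_1x_2}\Big)\Big(1-\frac1{x_1x_3}\Big)\quad\text{on }\Sigma_1,
\]
and $x_1^{-2}+(x_1x_2)^{-1}+(x_1x_3)^{-1}=0$ on $\Sigma_0$.

The other triples are represented by $\{b,a,a'\}$ and $\{c',a,a'\}$. For $\Sp_1$, with $A=x_3/x_2$, we have
\[
x_1=\frac{1-\tau^2A}{\tau+\tau A}\quad(\tau=x_2),\qquad \frac1{x_1^2}=\frac{(1+\tau)A+\tau}{\tau^2}\quad(\tau=x_1/x_2).
\]
For $\Sp_2$ and $\Sp_3$, with $A=x_2x_3$, we have
\[
x_1=\frac{\tau(\delta-A)}{\tau^2+A}\quad(\tau=x_2),\qquad x_1^2=\frac{\tau(\delta-\tau-A)}{A}\quad(\tau=x_1x_2).
\]
So these triples are not hexagonal.

The formulas also display $\p^b$ and $\p^{c'}$. They show that $a,b,c$ are of kind II and $a',b',c'$ of kind I. The equation of $\Sigma_1$ can be written $\prod_j(x_j+\sqrt{-1})/(x_j-\sqrt{-1})=1$. So the number of faces with $\lambda=0$ is $0$ for $\Sp_1$, $1$ for $\Sp_2$ and $5$ for $\Sp_3$. These webs are therefore inequivalent. Only in $\Sp_3$ does $\{a,b',c'\}$ have $\lambda=0$.

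\smallskip
\emph{The webs $\Sp_4,\Sp_5$.} Expanding gives $1-P=\mathsf c(t)U$ and $1-Q=\mathsf c(u)U$. So $P$ and $Q$ are the two roots of $z^2/V^2+(1-z)^2/U^2=1$, and
\[
\frac1P+\frac1Q=\frac2{1-U^2},\qquad \frac1{1-P}+\frac1{1-Q}=\frac2{1-V^2}.
\]
Together with the definitions, these identities show that the eight faces of $\Sp_4$ are hexagonal.

The web $\Sp_4$ is invariant under $t\leftrightarrow u$. It is also invariant under $(t,u)\mapsto\big(\frac{1-t}{1+t},\frac{1-u}{1+u}\big)$, which exchanges $U$ and $V$ and preserves the other four foliations. Up to these symmetries five triples remain. They are not hexagonal, because
\[
P=\mathsf s(t)\,\frac{u+t}{tu+1},\qquad V=\frac{\pi+t^2}{t\pi+t},\qquad U^{-2}=\frac{1-Q^2V^{-2}}{(1-Q)^2},
\]
\[
1-P=\frac{(1-Q)\big(1-Q^2\mathsf s(u)^{-2}\big)}{1-2Q+Q^2\mathsf s(u)^{-2}},\qquad
1-Q=\frac{(1-V^2)\big(1-V\mathsf s(t)\big)}{1+V^2-2V\mathsf s(t)},
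\]
where the parameter of the M\"obius map is $t,t,Q,Q,V$ respectively. Both $[u]$ and $[\mathsf s(u)^2]$ are induced on $T_u$, so $u$ is of kind III. Hence $\Sp_4$ differs from the first three webs.

Finally, $(t,u)\mapsto(\sqrt{-1}\,t,\sqrt{-1}\,u)$ exchanges the foliations $V$ and $V/U$ and preserves the five others. So the three octahedra contained in $\Sp_5$ are equivalent to $\Sp_4$, and $\Sp_5$ is multipartite.

\section{\bf Multipartite webs}\label{S:proof}

Let $\W$ be as in Theorem \ref{T:main}. We call \emph{octahedron} a subweb made of two foliations from each of three classes.

Let $a$ be a vertex of an octahedron. By Lemma \ref{L:codim} and uniqueness, $\p^a$ is preserved by every foliation outside the class of $a$: one applies the lemma with a pair of the octahedron lying in neither of the two classes involved. So $\p^a$, the numbers $\lambda_{f,a}$, and the notions of bent face and big vertex do not depend on the octahedron.

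\subsection{A foliation in a fourth class}
Let $f=\{a,b,c\}$ be a face of an octahedron, and let $d$ lie in a fourth class. By Bol's theorem, $\{a,b,c,d\}$ consists of four pencils of lines in some plane, with vertices $p_a,p_b,p_c,p_d$. There is a number $\lambda$ such that the $E(\lambda,s_{f,i})$, for $i\in f$, are linear coordinates on the first three pencils. It vanishes exactly when $p_a,p_b,p_c$ are collinear.

\begin{lem}\label{L:four}
If $p_b,p_c,p_d$ are not collinear, then $\lambda_{f,a}=\pm\lambda$.
\end{lem}
\begin{proof}
By (P), the forms of $\{a,b,c\}$ and $\{a,b,d\}$ on $T_b$ are not proportional. Their duals preserve both the structure induced by $\p^a$ and the standard structure of the pencil. So these two structures agree.
\end{proof}

Note that unless the four vertices are collinear, at most one triple of them is.

\subsection{The case where no face is bent}
Fix an octahedron. Its vertices are of kind I, so each $T_i$ has a projective coordinate $w_i$, and each face gives a trilinear relation. Hence all pairs of adjacent $w_i$ generate the same field $F$. On a smooth projective model $Y$ of $F$ where the $w_i$ are morphisms, their fibre classes satisfy
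\[
[i]^2=0,\qquad K_Y\cdot[i]=-2,\qquad [i]\cdot[j]=1\ \text{ for adjacent }i,j .
\]

Composing the relations of $\{a,b,c\}$ and $\{a',b,c\}$ gives $w_{a'}=g(w_b)\cdot w_a$ with $\deg g\le2$. By Lemma \ref{L:line} the degree is $2$, so $[a]\cdot[a']=2$. The same holds for the other two pairs. The Hodge index theorem now gives
\begin{equation}\label{E:H}
H:=[a]+[a']=[b]+[b']=[c]+[c'],\qquad H^2=-K_Y\cdot H=4 .
\end{equation}
If the class of $c$ had a third element $c''$, then \eqref{E:H} on a common model would give $[c'']=[c']$. So the three classes are pairs.

Let $d$ be any other foliation of $\W$. By (P) and (N), the four vertices cannot be collinear for both $\{a,b,c,d\}$ and $\{a,b,c',d\}$. So each vertex $i$ of the octahedron lies on a face for which they are not all collinear. By Lemma \ref{L:four}, $F$ is the function field of the corresponding plane. Thus $d$ is a pencil of rational curves on the models of $F$, with $[d]\cdot[i]=1$ for all six $i$.

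Take $Y$ minimal among the models on which all the pencils of $\W$ are morphisms. By Riemann--Roch and \eqref{E:H}, there is an effective divisor $\Delta\sim K_Y+H$. It has degree zero on all the pencils, hence on $H$, and so has each of its components. If $\Delta\neq0$, then $\Delta^2<0$ by the Hodge index theorem. Some component then has $K_Y\cdot\Delta_0=\Delta\cdot\Delta_0<0$ and $\Delta_0^2<0$. It is a $(-1)$-curve contracted by all the pencils, against minimality.

So $H=-K_Y$, and $Y$ is a weak del Pezzo quartic. By Lemma \ref{L:direct}, two foliations of one class are complementary. With \S\ref{SS:quartic}, this is case 1 of Theorem \ref{T:main}.

\subsection{The case where some face is bent}
Now $\W$ contains one of $\Sp_1,\dots,\Sp_4$, with a central face $\{a,b,c\}$.

\begin{lem}
There is no fourth class.
\end{lem}
\begin{proof}
Let $d$ lie in a fourth class, and consider the bent face $\{a',b,c\}$. If $p_b,p_c,p_d$ were not collinear, Lemma \ref{L:four} would give the same $\lambda^2$ to $a'$ and to one of $b,c$. So they are collinear. By (P), the forms of $\{a',b,d\}$ and $\{a',b,c\}$ on $T_b$ are proportional.

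In $\Sp_4$ the same applies to $\{a',b,c'\}$, where $\{a,b,c'\}$ is the second central face. This contradicts (N).

In $\Sp_1,\Sp_2,\Sp_3$ it applies to $\{a,b,c'\}$. So the forms of $\{a',b,d\}$ and $\{c',b,d\}$ on $T_b$ are multiples of $dx_2/x_2$, while that of $\{a',b,c'\}$ is not, by (N). In the plane of $\{a',b,c',d\}$, (P) shows that $p_{a'},p_b,p_{c'}$ lie on a line which misses $p_d$. By Lemma \ref{L:four} the face $\{a',b,c'\}$ has $\lambda=0$. So the octahedron is $\Sp_3$.

Put $y_i=1/x_i$, so that $y_1+y_2+y_3=0$. This plane has affine coordinates $(y_2^2,y_2y_3)$, and by (P) we have $p_d=(0,n)$ for some $n\in\C$. The leaves of $d$ are thus the curves $y_2y_3-n={\rm const}\cdot y_2^2$. Exchanging $b$ and $c$, they are also the curves $y_2y_3-n'={\rm const}\cdot y_3^2$. This forces $n=0$, so $d$ is defined by $y_3/y_2$. Since $y_2y_3/y_1^2$ is a function of $y_3/y_2$, the web $\{a,a',d\}$ is hexagonal, a contradiction.
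\end{proof}

\begin{lem}
If a class has more than two elements, then $\W$ is equivalent to $\Sp_5$.
\end{lem}
\begin{proof}
Let $c''$ be a third element in the class of $c$. The face $\{a,b,c\}$ is central when $a'$ is big in $\{a',b,c\}$, a condition which does not involve $c'$. So $c'$ is big in $\{a,b,c'\}$ and $c''$ is big in $\{a,b,c''\}$. Using the octahedron with the pair $c',c''$, we see that these two faces are central too.

Hence the octahedra with the pairs $c,c'$ and $c,c''$ are both $\Sp_4$, in coordinates $(t,u)$ and $(\tilde t,\tilde u)$ on $T_a\times T_b$, with $c$ defined by $tu$ and by $\tilde t\tilde u$. We have $\tilde t=\kappa t^{\pm1}$ and $\tilde u=\kappa'u^{\pm1}$ with the same sign. Simultaneous inversion preserves each foliation of $\Sp_4$, so we may take the sign $+$.

The foliation $b'$ is defined by $d\log\mathsf c(t)+d\log U$. Comparing the poles of the two terms gives $\kappa^4=(\kappa\kappa')^2=1$. The change of coordinates multiplies these terms by $\kappa^2$ and $\kappa\kappa'$, so $\kappa'=\kappa$. Thus $c''$ is defined by $(t+u)/(1+\kappa^2tu)$. Since $c''\neq c'$, it is the foliation $V/U$.

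The argument shows that the enlarged class is the one without a vertex of kind III, and that $c''$ is unique. So $\W=\Sp_5$.
\end{proof}

\subsection{End of the proofs}
In case 1 of Theorem \ref{T:main}, each $\p^a$ is the standard structure of the conics, so no face is bent. The two cases therefore exclude each other. The converse statements are Lemma \ref{L:direct} and \S\ref{SS:check}. This proves Theorem \ref{T:main}. \qed

\begin{proof}[Proof of Corollary \ref{C:seven}]
Such a web is multipartite with at least four classes. Either Theorem \ref{T:main} applies, or the type is $(2,2,1,1,1)$, with foliations $a,a',b,b',c,d,e$.

Consider the hexagonal webs $\{a,b,c,d,e\}$ and $\{a',b,c,d,e\}$. By (B) they are not both Bol's web. They are not both linearizable, since $\{a,a',c\}$ is not hexagonal. So we may assume that the first consists of five pencils of lines. Then $a'$, and for the same reason $b'$, is the pencil of conics through four of the five vertices. In particular no four vertices are collinear, and blowing them up gives the required surface.

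Suppose that $\Sp_1$ were formed by conic fibrations on a weak del Pezzo quartic. Each of its twelve non-hexagonal triples would contain a complementary pair. There are at most three such pairs, each lying in four triples, so they would be the three classes. This is excluded by Theorem \ref{T:main}.
\end{proof}

\section{\bf Recovering the surface, and the other degrees}\label{S:other}

\subsection{Proof of Theorem \ref{T:three}}
By Lemma \ref{L:direct}, the 3-subweb is $\W(t,x,y)$ with $x,y$ complementary. We have $y=g(t)\cdot x$, where $g$ has degree two and does not lie on a line. So $g$ is an isomorphism onto a smooth conic. The map $(x,y):X\to\PP^1\times\PP^1$ is a finite double cover. Its ramification curve is smooth of genus one, so it is contained in no fibre of $x$ or $t$.

The foliations $x$ and $y$ preserve a projective structure along the leaves of $t$. We claim that this singles out $t$ among the three. Suppose that $t$ and $y$ preserved one along the leaves of $x$. In the coordinates $(x,t)$, the rational vector fields $(y_x/y_t)\,\partial_t$ on the $t$-line would span a space of dimension at most three as $x$ varies. But they have poles along the ramification curve, and these poles move with $x$. This proves the claim.

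So the given map $\varphi$ sends $t$ to the corresponding fibration $t'$ of $X'$, and $x,y$ to $x',y'$. By uniqueness of the projective structure, $x'\circ\varphi$ and $y'\circ\varphi$ are M\"obius functions of $x$ and $y$. We may assume that they equal $x$ and $y$. Then $g(t)=g'(t'\circ\varphi)$, so $t'\circ\varphi$ is a M\"obius function of $t$. Thus $\varphi$ is birational and commutes with two finite maps to $\PP^1\times\PP^1$. It is an isomorphism by uniqueness of normalization. \qed

\subsection{Proof of Theorem \ref{T:all}}
Let $h,e_1,\dots,e_r$ be the standard basis of the Picard lattice. We identify a conic class with the foliation it indexes, and we put
\[
l_i=h-e_i\quad(i\le r),\qquad q_j=2h-e_1-\dots-e_5+e_j\quad(j\le5).
\]
The Weyl group $W$ is generated by the transpositions $\sigma_i=(i,i+1)$ and the reflection $\sigma_0$ in $\rho=h-e_1-e_2-e_3$. It is transitive on $\mathcal K_r$ and on the roots.

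\smallskip
\noindent{\bf The case $r=5$.} The 32 webs containing one foliation from each pair $\{l_j,q_j\}$ are hexagonal. If none is Bol's web, (B) shows that all ten foliations are pencils of lines in one plane.

Otherwise, renaming within the pairs, we may assume that $l_1,\dots,l_4$ are pencils with vertices $p_1,\dots,p_4$ and that $q_5$ is the pencil of conics through them. By (B), $l_5$ is a pencil of lines, with vertex $p_5$ say. The quadratic transformation centred at $p_2,p_3,p_4$ makes $l_2,l_3,l_4,q_5$ pencils of lines and $l_1$ the pencil of conics through their vertices. By (B), it makes $q_1$ a pencil of lines.

The only pencils of lines which this transformation keeps linear are $l_2,l_3,l_4$. So $q_1$ is not a pencil of lines in the original plane. By (B) again, $p_2,\dots,p_5$ are in general position and $q_1$ is the pencil of conics through them. The same holds for $q_2,q_3,q_4$. So $\W=\W_{{\rm dP}_4}$.

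\smallskip
\noindent{\bf The case $r\ge6$.} For $w\in W$, the web $\{wl_1,\dots,wl_r\}$ is hexagonal. By Bol's theorem it consists of pencils of lines in a plane $\Pi_w$, with vertices $p_i^w$. Put
\[
\mathcal D_w=\{wl_j,wq_j\mid j\le5\},\qquad \mathcal B_w=\{wl_1,\dots,wl_4,wq_5\}.
\]
In $\W_{{\rm dP}_4}$, exchanging one foliation of a linearizable hexagonal 5-subweb for its complement gives Bol's web, by (B) and Lemma \ref{L:direct}. So, by the case $r=5$, $\mathcal B_w$ is linearizable if and only if $\mathcal D_w$ is. Now $\mathcal D_{w\sigma_i}=\mathcal D_w$ for $i\le4$, and $\mathcal B_{w\sigma_i}=\mathcal B_w$ for $i\ge5$. Hence this property holds for all $w$ or for none.

If it holds for all $w$, uniqueness of linearization gives $\Pi_{w\sigma_i}=\Pi_w$ for all $i$. Then $\W$ consists of pencils of lines.

Suppose that it holds for none. Then no three of the $p_i^w$ are collinear, and for $j\geq4$ the foliation $w\sigma_0l_j$ is the pencil of conics through $p_1^w,p_2^w,p_3^w,p_j^w$. So the configuration for $w\sigma_0$ is the quadratic transform of that for $w$. Let $X$ be the blow-up of $\Pi_1$ at its $r$ vertices. By induction on the length of $w$, $X$ is also the blow-up of $\Pi_w$ at the $p_i^w$, with basis $(wh,we_1,\dots,we_r)$.

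It follows that no class $w\rho$ is effective on $X$. In particular no six of the points lie on a conic, and no eight lie on a cubic singular at one of them. So $X$ is a del Pezzo surface, and $wl_i$ is the conic fibration of that class.

\smallskip
\noindent{\bf Local equivalences.} In Bol's web, the cross-ratio of the tangent directions of four foliations is a primitive rational first integral of the fifth \cite[\S3.5.2]{Pirio}. So the cross-ratios of the 4-subwebs of $\W_X$ generate $\C(X)$. A local equivalence $\W_X\to\W_{X'}$ is therefore birational, and it respects the conic fibrations.

The sum of the conic classes is $W$-invariant, so it is a positive multiple of $-K_X$. Thus $X\to(\PP^1)^{\mathcal K_r}$ is finite and birational onto its image, and $X$ is the normalization of that image. Hence the equivalence is an isomorphism. \qed

\section{\bf Questions and perspectives}\label{S:questions}

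Like Pirio's theorem, Theorem \ref{T:main} prescribes the non-hexagonal triples as well as the hexagonal ones. Theorem \ref{T:all} removes the first requirement for five pairs. We have not done so for three pairs.

\begin{question}
Which are the 6-webs whose hexagonal 3-subwebs strictly contain the faces of an octahedron?
\end{question}

The webs $\W_{{\rm dP}_4}$ have maximal rank \cite{Pirio}. We have not studied the sporadic webs from this point of view.

\begin{question}
What are the ranks of $\Sp_4$ and $\Sp_5$?
\end{question}

\end{document}
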